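\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Cy}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathbf k}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\stab}{\mathfrak{stab}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}}
\numberwithin{equation}{section}

\title[One element defines the stabilizer bitorsor]{The stabilizer bitorsor of the harmonic coproducts is defined by any one nontrivial element}
\author{Claude}
\date{Autonomous unpublished manuscript}

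\begin{document}

\begin{abstract}
Enriquez and Furusho proved that a comparison isomorphism which intertwines the Betti and de Rham algebra harmonic coproducts also intertwines the module ones. We show that it suffices to impose the first condition on a single element of the Betti algebra. This element may be chosen arbitrarily outside the subalgebra of power series in $X_1-1$, on which the condition is void. It even suffices to impose the condition up to conjugation by a series in $e_1\otimes1$ and $1\otimes e_1$. We also compute the stabilizer Lie algebra, and its dimension in every degree, when Lie polynomials are replaced by arbitrary noncommutative polynomials. The proofs use the harmonic antipode, derivations attached to cyclic words, and leading words.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}

The generating series of the multiple zeta values $\sum_{k_1>\cdots>k_r>0}k_1^{-n_1}\cdots k_r^{-n_r}$ satisfies the associator relations (\cite{Dr}) and the regularized double shuffle relations (\cite{R,IKZ}). The schemes $\mathsf M$ and $\mathsf{DMR}$ which they define satisfy $\mathsf M\subset\mathsf{DMR}$ (\cite{F}). In \cite{EF0,EF1,EF2,EF3}, Enriquez and Furusho describe $\mathsf{DMR}$ by means of coproducts. For $\omega\in\{\B,\DR\}$, they construct an algebra $\hat\W^\omega$ and a module $\hat\M^\omega$, with harmonic coproducts $\hat\Delta^{\W,\omega}$ and $\hat\Delta^{\M,\omega}$. The algebra $\hat\W^\B$ lies in the completed group algebra of the free group on $X_0,X_1$, and $\hat\W^\DR$ lies in the algebra of noncommutative series in $e_0,e_1$. Each element $c$ of an ambient bitorsor $\mathsf G^{\DR,\B}(\kk)$ gives an algebra isomorphism $\comp_c:\hat\W^\B_\kk\to\hat\W^\DR_\kk$ and a module isomorphism. Requiring these maps to intertwine the coproducts defines subbitorsors
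$$
\Stab(\hat\Delta^{\M,\DR/\B})(\kk)\subset\Stab(\hat\Delta^{\W,\DR/\B})(\kk)\subset\mathsf G^{\DR,\B}(\kk),
$$
and $\mathsf{DMR}(\kk)$ is cut out of the first one by conditions in degrees $1$ and $2$.

The main theorem of \cite{EF4} says that the first inclusion is an equality. In \cite{EF5}, the group $\mathsf{DMR}_0(\kk)$ is further identified with the stabilizer of the orbit of a variant of $\hat\Delta^{\W,\DR}$ under invertible series in two commuting variables. A cyclotomic version of the de Rham inclusion is proved in \cite{Y}. In these works, compatibility with the algebra coproduct is required on the whole algebra, which has infinitely many generators. Our main result is that one element is enough, and that it can be chosen freely.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $K$ be a field of characteristic $0$ and $\kk$ a commutative $K$-algebra. Fix any $w\in\hat\W^\B_K$ which is not in $K[[X_1-1]]$. If $c\in\mathsf G^{\DR,\B}(\kk)$ satisfies
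\begin{equation}\label{eq:intro}
\comp_c^{\otimes2}\big(\hat\Delta^{\W,\B}(w)\big)=F\cdot\hat\Delta^{\W,\DR}\big(\comp_c(w)\big)\cdot F^{-1}
\end{equation}
for $F=1$, or more generally for some $F\in\kk[[e_1\otimes1,1\otimes e_1]]^\times$, then $c\in\Stab(\hat\Delta^{\M,\DR/\B})(\kk)$.
\end{thm}

The hypothesis on $w$ is optimal, since every $c$ satisfies \eqref{eq:intro} when $w\in K[[X_1-1]]$. Over a field, the subalgebra on which $\comp_c$ intertwines the coproducts is therefore either $K[[X_1-1]]$ or the whole algebra. The choice $w=X_0(1-X_1)$ shows that the harmonic relations can be replaced by the primitivity of one explicit series (Corollary \ref{cor:dmr}).

In \cite{EF4}, stabilizer Lie algebras are also defined inside the space $\V_0$ of all noncommutative polynomials without constant term. We compute them.

\begin{thm}[see Theorem \ref{thm:V0}]\label{thm:intro2}
An element of $\V_0$ stabilizes $\Delta^\W$ as soon as its derivation takes one primitive element outside $Ke_1$ to a primitive element. The stabilizer is parametrized by polynomials in $e_0$ and by cyclic classes of products of two primitive elements. Its degree $n$ component has dimension $2+d_1+\cdots+d_n-d_{n+1}$, where $d_m=\frac1m\sum_{i|m}\mu(i)(2^{m/i}-1)$ and $\mu$ is the M\"obius function.
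\end{thm}

We outline the proofs. The algebra $\W$ is free on $y_n=e_0^{n-1}e_1$, $n\geq1$. The \emph{level} of an element is the largest $n$ such that $y_n$ occurs in it. In \S\ref{sec:2} we show that a derivation killing $e_1$ has no other constants than $K[e_1]$, unless it takes $e_0$ into $K[e_1]$, and we give a criterion for it to raise levels. In \S\ref{sec:3} we show that the derivations attached to cyclic words respect the Poincar\'e--Birkhoff--Witt decomposition of the harmonic Hopf algebra. With the antipode, this gives Theorem \ref{thm:intro2}. In \S\ref{sec:4} we prove that if a homogeneous Lie polynomial does not stabilize $\Delta^\W$, then its defect raises the level of every homogeneous element outside $K[e_1]$ (Theorem \ref{thm:level}). Theorem \ref{thm:intro} follows in \S\ref{sec:5} by successive approximation.

Several ideas are borrowed. The elements of the double shuffle Lie algebra define special derivations: this was announced by \'Ecalle and proved in \cite{EF5}, and independently by Schneps and by Kawamura (see the references in \cite{EF5}). Ren \cite{Ren} derives this fact from the harmonic antipode. We use the antipode for the same purpose, under a different hypothesis. The correspondence between special derivations and cyclic words goes back to \cite{Dr,Ko}, and formula \eqref{eq:dressing} has the form of an infinitesimal dressing transformation (\cite{STS}). The conjecture $\mathsf M=\mathsf{DMR}$ is not decided here.

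\medskip
{\bf Notation.} The field $K$ has characteristic $0$. We write $x=e_0$, $y=e_1$, $z=x+y$ and $\V=K\langle x,y\rangle$. The degree $d$ component of $a$ is $a[d]$, and $(a|t)$ is the coefficient of the word $t$ in $a$. A \emph{word of $a$} is a word with nonzero coefficient. A \emph{run} of a word, or of a cyclic word, is a maximal block of consecutive letters $x$. For a Laurent series $X$ in $s^{-1}$, we denote by $X_+$ its polynomial part in $s$, by $X_-$ the remainder, and by $\Res X$ the coefficient of $s^{-1}$.

\section{The Hopf algebra $\W$ and its derivations}\label{sec:2}

We describe the primitive elements of $\W$ in \S\ref{sec:21} and recall the stabilizer Lie algebras in \S\ref{sec:22}. The antipode is treated in \S\ref{sec:23} and leading words in \S\ref{sec:24}. For standard facts on free Lie algebras, see \cite{Reu}.

\subsection{Primitive elements and levels}\label{sec:21}

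The subalgebra $\W=K\oplus\V y$ of $\V$ is free on the $y_n=x^{n-1}y$. Its harmonic coproduct $\Delta=\Delta^\W$ is the algebra morphism for which $Y=1-\sum_{n\geq1}y_ns^{-n}$ is group-like. With $R=(s-x)^{-1}$ and $R'=(s-z)^{-1}$, expanded in powers of $s^{-1}$, one has
\begin{equation}\label{eq:Y}
Y=1-Ry=R(s-z),\qquad yY=(s-z)Ry,\qquad Y^{-1}=1+R'y.
\end{equation}
Let $S$ be the antipode. Set $\bar\Delta(a)=\Delta(a)-a\otimes1-1\otimes a$ and $\p=\mathrm{Ker}(\bar\Delta)$.

For $N\geq1$, let $\V_{\leq N}$ be the span of the words without factor $x^N$. Then $\W_{\leq N}=\W\cap\V_{\leq N}$ is the Hopf subalgebra generated by $y_1,\ldots,y_N$. Set $\W_{\leq0}=K$. The level of $w\in\W$ is the least $N$ with $w\in\W_{\leq N}$. It is $\geq2$ if and only if $w\notin K[y]$.

Write $L=\log Y=\sum_{n\geq1}\ell_ns^{-n}$. Then $\ell_n$ is primitive of degree $n$, and $\ell_n+y_n\in\W_{\leq n-1}$. Hence $\ell_1,\ldots,\ell_N$ freely generate $\W_{\leq N}$, the Lie algebra $\p$ is free on the $\ell_n$, and $\W=U(\p)$. We denote by $\ad$ the adjoint action of $U(\p)$ on $\W$. If $\W^{(j)}$ is the span of the $p^j$, $p\in\p$, then
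$$
\W=\bigoplus_{j\geq0}\W^{(j)},\qquad\W^{(0)}=K,\qquad\W^{(1)}=\p.
$$
The projections onto the summands commute with $\ad$ and preserve the degree in each $\ell_n$. In particular they preserve each $\W_{\leq N}$.

\begin{lem}\label{lem:prim}
Let $p\in\p$ have level $N\geq1$, and write $p=\sum_{k\leq N}q_k\ell_k$ with $q_k\in\W_{\leq N}$.

(a) For any derivation $E$ of $\W$, one has $E(p)=\sum_k\ad(q_k)(E(\ell_k))$.

(b) One has $q_N\neq0$, and some word of $p$ begins with $x^{N-1}y$.

(c) If $p$ is homogeneous of degree $n\geq2$, then $(p|y^n)=(p|x^{n-1}y)/n$.
\end{lem}

\begin{proof}
(a) The formula holds for the $\ell_k$. It passes to brackets, because $q_k([a,b])=aq_k(b)-bq_k(a)$.

(b) The derivation counting the degree in $\ell_N$ does not kill $p$, so $q_N\neq0$ by (a). Hence $p=-S(p)=\sum_k\ell_kS(q_k)$ is not in the right ideal $\sum_{k<N}\ell_k\W=\sum_{k<N}y_k\W$.

(c) Both coefficients vanish on $[\W,\W]$, and the relation holds for $\ell_n=-y_n-\cdots-y_1^n/n$.
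\end{proof}

Set $f(t)=(e^t-1)/t$. For any derivation $E$ of $\W$, differentiating $Y=e^L$ gives
\begin{equation}\label{eq:dexp}
E(Y)Y^{-1}=f(\ad L)(E(L)),\qquad Y^{-1}E(Y)=f(-\ad L)(E(L)).
\end{equation}

\begin{lem}\label{lem:logder}
If the coefficients of $E(Y)Y^{-1}$ lie in $\W^{(j)}$, then $E(\p)\subset\W^{(j)}$.
\end{lem}

\begin{proof}
Inverting $f(\ad L)$ in \eqref{eq:dexp} gives $E(\ell_n)\in\W^{(j)}$ for all $n$. Apply Lemma \ref{lem:prim}(a).
\end{proof}

\subsection{The defect of a derivation and the stabilizer Lie algebras}\label{sec:22}

The \emph{defect} of a derivation $E$ of $\W$ is
$$
\delta_E=(E\otimes\id+\id\otimes E)\circ\Delta-\Delta\circ E.
$$
Its values are symmetric tensors. One has $\delta_E(ab)=\delta_E(a)\Delta(b)+\Delta(a)\delta_E(b)$, and $\delta_E(p)=-\bar\Delta(E(p))$ for $p\in\p$. Thus $\delta_E=0$ if and only if $E(\p)\subset\p$. Coassociativity gives
\begin{equation}\label{eq:cocycle}
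(\delta_E\otimes\id)\Delta+(\Delta\otimes\id)\delta_E=(\id\otimes\delta_E)\Delta+(\id\otimes\Delta)\delta_E,
\end{equation}
both sides being the defect of $E$ with respect to $(\Delta\otimes\id)\Delta$.

For $\xi\in\V$, let $D^\xi$ be the derivation $x\mapsto\xi$, $y\mapsto0$ of $\V$. It preserves $\W$. For $v\in\V$, set $D_v=D^{[v,x]}$ and $\delta_v=\delta_{D_v}$. One has $D_v=0$ if and only if $v\in K[x]$. In \cite{EF4}, $\delta_v$ is denoted $v\cdot\Delta^\W$, and $\stab_{\V_0}(\Delta^\W)=\{v\in\V_0\mid\delta_v=0\}$. A Lie polynomial $\psi$ acts through
$$
\theta(\psi)=\psi-(\psi|x)x+\sum_{n\geq1}(\psi|x^{n-1}y)\,y^n/n.
$$

Let $\pi:\V\to\W$ be the projection with kernel $\V x$. It identifies $\M=\V/\V x$ with $\W$, and $\Delta^\M$ with $\Delta$. The action of $v\in\V_0$ on $\M$ (\cite[\S3.1]{EF4}) becomes $w\mapsto D_v(w)+w\pi(v)$, whose defect is $w\mapsto\delta_v(w)-\Delta(w)\bar\Delta(\pi(v))$. Evaluating first at $w=1$, one gets
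\begin{equation}\label{eq:stabM}
\stab_{\V_0}(\Delta^\M)=\{v\in\V_0\mid\delta_v=0\text{ and }\pi(v)\in\p\}.
\end{equation}

\subsection{The antipode}\label{sec:23}

Let $\sigma$ be the involutive antiautomorphism of $\V$ with $\sigma(x)=z$ and $\sigma(y)=-y$. From $S(Y)=Y^{-1}$ and \eqref{eq:Y} one gets $S(y_n)=-z^{n-1}y$, and therefore $S(ay)=-\sigma(a)y$ for $a\in\V$ (cf.\ \cite[\S2.1]{Ren}).

\begin{lem}\label{lem:antipode}
Let $v\in\V$ and set
\begin{equation}\label{eq:xi}
\xi_v=[v,x]-\sigma([v,x])=[v,x]-[z,\sigma(v)].
\end{equation}
Then $D^{\xi_v}(p)=D_v(p)+S(D_v(p))$ for any $p\in\p$.
\end{lem}

\begin{proof}
The derivation $\sigma D_v\sigma$ kills $y$ and takes $x$ to $\sigma([v,x])$. Its restriction to $\W$ is $SD_vS$. So $D^{\xi_v}=D_v-SD_vS$ on $\W$, and it remains to use $S(p)=-p$.
\end{proof}

\subsection{Leading words}\label{sec:24}

\begin{lem}\label{lem:lead}
(a) If $\xi\notin K[y]$, then the kernel of $D^\xi$ on $\V$ is $K[y]$.

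(b) Let $\xi,a\in\V$ be homogeneous, $r\geq0$ and $m\geq1$. If some word of $\xi$ begins with $x^{r+1}$ and some word of $a$ begins with $x^m$, then some word of $D^\xi(a)$ begins with $x^{m+r}$.
\end{lem}

\begin{proof}
Order the words of a given length lexicographically, with $x>y$. For words $t,b$ containing $x$, let $\rho_t(b)$ be the largest word obtained by replacing one letter $x$ of $b$ by $t$. We claim that $b>b'$ implies $\rho_t(b)>\rho_t(b')$ in each of two cases:
\begin{itemize}
\item[(i)] $t$ begins with $x$;
\item[(ii)] $b$ and $b'$ have the same degree in $x$.
\end{itemize}
Write $b=PxQ$ and $b'=PyQ'$. If $\rho_t(b')$ arises from a replacement in $P$, the same replacement in $b$ gives a larger word. Otherwise it arises from a replacement in $Q'$, and begins with $Py$. In case (i), $PtQ$ is larger. In case (ii), if $Q$ contains $x$, a replacement in $Q$ gives a larger word. If not, then $Q'=y^ixy^j$ and $Q=y^{i+j+1}$, and $PtQ>Py^{i+1}ty^j$ because the first $x$ after $P$ comes earlier. This proves the claim.

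Let now $\xi,a$ be homogeneous, with largest words $t,b$ containing $x$. Assume that $t$ begins with $x$, or that $a$ is homogeneous in $x$. By the claim, $\rho_t(b)$ can arise in $D^\xi(a)$ only from the words $t$ and $b$. Its coefficient is thus a positive integer multiple of $(\xi|t)(a|b)$, and is nonzero.

In (b), $\rho_t(b)$ is at least the word obtained by replacing the $m$-th letter of $b$, so it begins with $x^{m+r}$. For (a), let $a\notin K[y]$. Apply the above to the components of $\xi$ and $a$ whose bidegree in $(x,y)$ is lexicographically largest. They produce the top component of $D^\xi(a)$, which is therefore nonzero.
\end{proof}

\section{The stabilizer Lie algebra $\stab_{\V_0}(\Delta^\W)$}\label{sec:3}

In \S\ref{sec:31} we attach derivations to cyclic words. Their action on $\p$ is studied in \S\ref{sec:32}, and the stabilizer is computed in \S\ref{sec:33}.

\subsection{The derivations $D_H$}\label{sec:31}

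For a free algebra $A$ on letters $a_i$, let $b\mapsto|b|$ be the projection to $|A|=A/[A,A]$, the span of the cyclic words. The cyclic derivatives $\partial_{a_i}:|A|\to A$ are given on words by $\partial_{a_i}|b|=\sum_{b=Pa_iQ}QP$. For $H\in|A|$ and any derivation $E$ of $A$,
\begin{equation}\label{eq:cyc}
E(H)=\sum_i|\partial_{a_i}H\cdot E(a_i)|,\qquad\sum_i[a_i,\partial_{a_i}H]=0.
\end{equation}
Conversely, a finitely supported family $(b_i)$ with $\sum_i[a_i,b_i]=0$ is the family of cyclic derivatives of a unique $H$ without constant term. Indeed, one may assume that all the words of the $b_i$ have the same length $r$. Then $\sum a_ib_i$ is invariant under rotation of words, and
\begin{equation}\label{eq:euler}
H=\frac1{r+1}\sum_i|a_ib_i|.
\end{equation}

Let $\Cy\subset|\V|$ be the span of the cyclic words containing $y$. It is also the span in $|\W|$ of the nonempty cyclic words in the $y_n$. Let $\Cy^{(j)}$ be the image of $\W^{(j)}$, so that $\Cy=\sum_{j\geq1}\Cy^{(j)}$. For $j\geq2$, each cyclic word of an element of $\Cy^{(j)}$ contains $y$ at least twice. For $H\in|\V|$, set
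$$
v_H=\partial_xH-\partial_yH,\qquad D_H=D_{v_H}.
$$
By \eqref{eq:cyc}, $D_H(x)=[z,\partial_yH]$. The cyclic words $|x^n|$ contribute elements of $K[x]$ to $v_H$, and do not contribute to $D_H$.

\begin{lem}\label{lem:special}
If $[v,x]\in[\V,z]$, then $D_v=D_H$ for some $H\in\Cy$.
\end{lem}

\begin{proof}
If $[v,x]=[z,u]$, then $[x,u+v]+[y,u]=0$. So $u+v=\partial_xH$ and $u=\partial_yH$ for some $H\in|\V|$. Discard the terms $|x^n|$ of $H$.
\end{proof}

\subsection{Action of $D_H$ on primitive elements}\label{sec:32}

\begin{prop}\label{prop:pbw}
If $H\in\Cy^{(j)}$, then $D_H(\p)\subset\W^{(j-1)}$ and $\pi(v_H)\in\W^{(j-1)}$. If $j=1$, then $D_H=0$.
\end{prop}

\begin{proof}
Set $h_n=\partial_{y_n}H$, $\nabla=\sum_nh_ns^{n-1}$ and $u=\partial_yH$. Then $u=\sum h_nx^{n-1}$, and $uy=\sum h_ny_n=\sum y_nh_n$. Since $(s^kR)_-=x^kR$, this gives $(\nabla Y)_-=-uRy$ and $(Y\nabla)_-=-Ruy$. By \eqref{eq:Y},
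$$
(Y\nabla)_-Y-Y(\nabla Y)_-=-Ru(s-z)Ry+R(s-z)uRy=-R[z,u]Ry=D_H(Y).
$$
Set $P=(\nabla Y)_+$. The left side equals $YP-(Y\nabla)_+Y$. Moreover $(Y\nabla)_+=(YPY^{-1})_+$, as $Y(\nabla Y)_-Y^{-1}$ has no polynomial part. Therefore
\begin{equation}\label{eq:dressing}
D_H(Y)Y^{-1}=(YPY^{-1})_-.
\end{equation}
Also $\pi(\partial_yH)=h_1$ and $\pi(\partial_xH)=\sum_{n\geq2}y_{n-1}h_n$. So $-\pi(v_H)$ is the coefficient of $s^0$ in $Y\nabla$, hence in $YPY^{-1}$. By Lemma \ref{lem:logder}, all the assertions follow if the coefficients of $P$ lie in $\W^{(j-1)}$.

Set $G=\sum_n\partial_{\ell_n}H\,s^{n-1}$. For any derivation $E$ of $\W$, \eqref{eq:cyc} and \eqref{eq:dexp} give
\begin{align*}
\Res|G\,E(L)|=E(H)&=-\Res|\nabla E(Y)|=-\Res|P\,Y^{-1}E(Y)|\\
&=-\Res|f(\ad L)(P)\,E(L)|.
\end{align*}
The pairing $(a,b)\mapsto|ab|$ on $\W$ is nondegenerate: take for $b$ a generator which does not occur in $a$. Hence $G=-(f(\ad L)(P))_+$. As $f(\ad L)^{-1}$ preserves the series without polynomial part, $P=-(f(\ad L)^{-1}(G))_+$.

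It remains to see that the coefficients of $G$ lie in $\W^{(j-1)}$. We may take $H=|p^j|$ with $p=\sum q_k\ell_k\in\p$. By Lemma \ref{lem:prim}(a),
$$
E(H)=j\sum_k|p^{j-1}\ad(q_k)(E(\ell_k))|=j\sum_k|\ad(S(q_k))(p^{j-1})\,E(\ell_k)|.
$$
So $\partial_{\ell_k}H=j\ad(S(q_k))(p^{j-1})\in\W^{(j-1)}$.
\end{proof}

\begin{lem}\label{lem:runs}
Let $H\in\Cy^{(j)}$ be homogeneous, with $j\geq2$, and suppose that the longest run in its cyclic words has length $r\geq1$. If $p\in\p$ is homogeneous of level $N\geq2$, then $D_H(p)$ has level at least $N+r$.
\end{lem}

\begin{proof}
Distinct cyclic words contribute distinct words to $u=\partial_yH$. Cutting at the letter $y$ before a longest run shows that some word $b$ of $u$ begins with $x^r$. Every word of $u$ contains $y$ and has no factor $x^{r+1}$. So the words of $yu$ and $uz$ do not begin with $x^{r+1}$, and $xb$ is a word of $[z,u]=D_H(x)$. By Lemmas \ref{lem:prim}(b) and \ref{lem:lead}(b), some word of $D_H(p)$ begins with $x^{N-1+r}$.
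\end{proof}

\subsection{Computation of $\stab_{\V_0}(\Delta^\W)$}\label{sec:33}

\begin{thm}\label{thm:V0}
For $v\in\V_0$, the following are equivalent:

(a) $v\in\stab_{\V_0}(\Delta^\M)$;

(b) $v\in\stab_{\V_0}(\Delta^\W)$;

(c) $D_v(p)\in\p$ for some $p\in\p\smallsetminus Ky$;

(d) $v\in v_H+xK[x]$ for some $H\in\Cy^{(2)}$.

\noindent The element $H$ is unique. In degree $n\geq1$, these $v$ form a space of dimension $2+d_1+\cdots+d_n-d_{n+1}$, where $d_m=\dim\p[m]$.
\end{thm}

Witt's formula gives the value of $d_m$ stated in Theorem \ref{thm:intro2}. For $n=1,\ldots,7$ the dimensions are $2,2,3,3,6,6,12$. The equivalence of (a) and (b) also follows from \eqref{eq:stabM} and \cite[Proposition 6.1]{EF4}.

\begin{proof}
By Proposition \ref{prop:pbw} and \eqref{eq:stabM}, (d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c).

Assume (c), and note that $p\notin K[y]$. Lemma \ref{lem:antipode} gives $D^{\xi_v}(p)=0$. By Lemma \ref{lem:lead}(a), $\xi_v\in K[y]\cap[\V,\V]=0$. By \eqref{eq:xi} and Lemma \ref{lem:special}, $D_v=\sum_jD_{H_j}$ with $H_j\in\Cy^{(j)}$. By Proposition \ref{prop:pbw}, $D_{H_j}(p)$ is the component of $D_v(p)$ in $\W^{(j-1)}$, so it vanishes for $j\neq2$. For these $j$, Lemma \ref{lem:lead}(a) gives $D_{H_j}(x)\in K[y]\cap[\V,\V]=0$. Hence $D_v=D_{H_2}$, which is (d).

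If $H\in\Cy^{(2)}$ and $D_H=0$, then $\partial_yH\in K[z]$. All the words of $\partial_yH$ contain $y$, so $\partial_yH=0$ and $H=0$. This proves uniqueness.

The map $H\mapsto(\partial_{\ell_k}H)_k$ identifies $\Cy^{(2)}$ with the kernel of the surjection $\bigoplus_k\p\to[\p,\p]$, $(b_k)\mapsto\sum[\ell_k,b_k]$. This follows from the end of the proof of Proposition \ref{prop:pbw} and from \eqref{eq:euler}. So $\dim\Cy^{(2)}[n+1]=d_1+\cdots+d_n-(d_{n+1}-1)$. The element $x^n$ accounts for one more dimension.
\end{proof}

\section{Study of the defect $\delta_{\theta(\psi)}$}\label{sec:4}

We now treat arbitrary test elements, for derivations coming from Lie polynomials. In \S\ref{sec:41} the test element is replaced by a primitive one, at the cost of an error term of bounded level. The results of \S\S\ref{sec:42} and \ref{sec:43} control this error term. They are combined in \S\ref{sec:44} to show that the derivation has the form $D_H$. The conclusion is drawn in \S\ref{sec:45}.

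\subsection{Reduction to a primitive element}\label{sec:41}

\begin{lem}\label{lem:reduce}
Let $E$ be a derivation of $\W$, and let $w$ be homogeneous of level $N\geq2$ with $\delta_E(w)\in\W_{\leq N}^{\otimes2}$. Then there is a homogeneous $p\in\p$ of level $N$ such that $E(p)\in\p+\W_{\leq N}$.
\end{lem}

\begin{proof}
Let $C$ be the space of the $(\id\otimes\varphi)\Delta(w)$, where $\varphi$ runs over the linear forms on $\W$. Since $\Delta$ is cocommutative, $C$ is a graded subcoalgebra of $\W_{\leq N}$. It contains $w$.

By \eqref{eq:cocycle}, $(\delta_E\otimes\id)\Delta(w)\in\W_{\leq N}\otimes\W\otimes\W$. So $\delta_E(C)\subset\W_{\leq N}\otimes\W$, and by symmetry $\delta_E(C)\subset\W_{\leq N}^{\otimes2}$. The same inclusion then holds for the subalgebra generated by $C$. This subalgebra is a connected graded cocommutative bialgebra, so it is generated by homogeneous primitive elements by the Milnor--Moore theorem. As it contains $w$, one of them, $p$, has level $N$.

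Write $E(p)=\sum a_j$ with $a_j\in\W^{(j)}$. We have $\bar\Delta(E(p))=-\delta_E(p)\in\W_{\leq N}^{\otimes2}$. Multiplying the two tensor factors gives $\sum(2^j-2)a_j\in\W_{\leq N}$. Hence $a_j\in\W_{\leq N}$ for $j\neq1$.
\end{proof}

\subsection{The derivations $D_v$ with $v\in\V_{\leq N}$}\label{sec:42}

\begin{prop}\label{prop:short}
Let $p\in\p$ have level $N\geq2$, and let $v\in\V_{\leq N}$ satisfy $D_v(p)\in\p+\W_{\leq N}$. Then $[v,x]\in[\V,z]+y\W$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the space of polynomials in $s$ of degree $<N$ with coefficients in $\W_{\leq N}\cap\V y$. For $A=\sum A_ks^k$ and $B=\sum B_ks^k$ in $\mathcal A$, define a derivation of $\W$ by $E_{A,B}(Y)=(AY-YB)_-$, that is,
$$
E_{A,B}(y_m)=\sum_k(A_ky_{m+k}-y_{m+k}B_k).
$$
We may delete the powers of $x$ from $v$. Writing $v=\sum A_kx^k$ and $vy=\sum y_{k+1}B_k$ then defines $A,B\in\mathcal A$. Since $D_v(y_m)=[v,x^{m-1}]y$, we have $D_v=E_{A,B}$ on $\W$.

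\emph{Step 1: if $A,B\in\mathcal A$ and $E_{A,B}(p)\in\p+\W_{\leq N}$, then $Z=(AY-YB)_+$ is independent of $s$.} We use induction on $i=\max(\deg A,\deg B)$, the case $i\leq0$ being clear. Let $i\geq1$ and $e=\ell_{N+i}$. Modulo $\W_{\leq N+i-1}$, one has $E_{A,B}(\ell_k)\equiv0$ for $k<N$ and $E_{A,B}(\ell_N)\equiv A_ie-eB_i$. By Lemma \ref{lem:prim}, the part of $E_{A,B}(p)$ of degree $1$ in $e$ is $\ad(q_N)(A_ie-eB_i)$, with $q_N\neq0$. By assumption this part is primitive.

The map $\ad(q_N)$ is injective on $\W_{\leq N}\,e\,\W_{\leq N}$. Indeed, it is left multiplication by $q_N$, plus terms which raise the degree of the factor to the right of $e$. It also commutes with the projections onto the $\W^{(j)}$. So $A_ie-eB_i$ is primitive. Collecting the terms of its coproduct with $e$ in the second tensor factor gives
$$
(\Delta(A_i)-1\otimes A_i)(1\otimes e)=(1\otimes e)(\Delta(B_i)-1\otimes B_i).
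$$
The two sides lie in $\W\otimes\W_{\leq N}e$ and $\W\otimes e\W_{\leq N}$, so both equal $a\otimes e$ for some $a$. The counit axiom then gives $A_i=B_i=a\in\p$.

Set $B'=as^i$ and $A'=(YB'Y^{-1})_+$. Both lie in $\mathcal A$, as $i<N$, and both have leading term $as^i$. The series $A'Y-YB'=-(YB'Y^{-1})_-Y$ has no polynomial part, and $E_{A',B'}$ preserves $\p$ by Lemma \ref{lem:logder}. So the pair $(A-A',B-B')$ satisfies the assumption, has lower degree, and has the same $Z$. This completes the induction.

\emph{Step 2: conclusion.} We have $D_v(Y)=AY-YB-Z$ with $Z\in\W$. Hence $D_v(Y^{-1})=-Y^{-1}A+BY^{-1}+Y^{-1}ZY^{-1}$. Substitute $Y^{-1}=1+R'y$ and take the parts $(\cdot)_-$. Since $(s^kR')_-=z^kR'$, there are $u,u'\in\V$ such that
$$
R'[v,x]R'y=-R'u'+uR'y+R'yZR'y.
$$
The coefficient of $s^{-1}$ gives $u'=uy$. The coefficient of $s^{-2}$ then gives $[v,x]=[u,z]+yZ$.
\end{proof}

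\subsection{A vanishing criterion for Lie polynomials}\label{sec:43}

Recall that reversal of words multiplies a Lie polynomial of degree $d$ by $(-1)^{d-1}$.

\begin{lem}\label{lem:vanish}
Let $\eta$ be a homogeneous Lie polynomial in $x,y$ of degree $\geq2$, with $\sigma(\eta)=-\eta$. Each of the following conditions implies $\eta=0$:

(a) no word of $\eta$ contains $xx$;

(b) $(\eta|xa)+(\eta|ax)=0$ for every word $a$.
\end{lem}

\begin{proof}
Suppose $\eta\neq0$, and let $\eta_m$ be its component of highest degree $m\geq1$ in $x$. The component of $\sigma(\eta)$ of degree $m$ in $x$ is obtained from $\eta_m$ by reversal and $y\mapsto-y$, so it is $(-1)^{m-1}\eta_m$. Hence $m$ is even.

Encode $\eta_m$ as a polynomial $Q(t_0,\ldots,t_m)$ by $y^{a_0}xy^{a_1}\cdots xy^{a_m}\mapsto t_0^{a_0}\cdots t_m^{a_m}$. The substitution $y\mapsto y+\lambda$, with $\lambda$ a scalar, fixes Lie polynomials of degree $\geq2$. So $Q$ is invariant under simultaneous translation of its variables.

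In case (a), $Q$ vanishes at $t_1=0$, since $m\geq2$. By translation, $Q=0$. In case (b), $Q(0,t_1,\ldots,t_m)=-Q(t_1,\ldots,t_m,0)$. By translation, $Q(t_0,\ldots,t_m)=-Q(t_1,\ldots,t_m,t_0)$. The number $m+1$ of variables is odd, so again $Q=0$. This is a contradiction.
\end{proof}

\subsection{The derivation $D_{\theta(\psi)}$ is special}\label{sec:44}

\begin{prop}\label{prop:special}
Let $\psi$ be a homogeneous Lie polynomial of degree $n\geq2$ and $v=\theta(\psi)$. Suppose that $D_v(p)\in\p+\W_{\leq N}$ for some homogeneous $p\in\p$ of level $N\geq2$. Then $[v,x]\in[\V,z]$.
\end{prop}

\begin{proof}
Set $\xi=\xi_v$ and $\eta=\xi_\psi$, see \eqref{eq:xi}. Then $\eta$ is a Lie polynomial, $\sigma(\eta)=-\eta$, and $\xi-\eta\in K[y^n,x]$, the line spanned by the commutator $[y^n,x]$. It suffices to prove $\eta=0$. Indeed, this gives $[\psi,x]\in[\V,z]$, while $[y^n,x]=[y^n,z]$.

\emph{Step 1: no word of $\xi$ begins or ends with $xx$, and $\xi\in\V_{\leq N}$.} By Lemma \ref{lem:antipode}, $D^\xi(p)\in\W_{\leq N}$. Some word of $p$ begins with $x^{N-1}$, so by Lemma \ref{lem:lead}(b) no word of $\xi$ begins with $xx$. The same holds for $\eta$. By reversal, no word of $\eta$, hence of $\xi$, ends with $xx$.

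Write $\xi=\xi'+\xi''$, where $\xi'\in\V_{\leq N}$ and all the words of $\xi''$ contain $x^N$. The words of $\xi'$ contain $y$, and their initial and final runs have length $\leq1$. So substituting one of them for a letter $x$ in a word of $p$ creates no factor $x^N$, and $D^{\xi'}(p)\in\W_{\leq N}$. On the other hand, all the words of $D^{\xi''}(p)$ contain $x^N$. Thus $D^{\xi''}(p)=0$, and $\xi''=0$ by Lemma \ref{lem:lead}(a).

If $N=2$, Lemma \ref{lem:vanish}(a) now gives $\eta=0$. From here on, $N\geq3$.

\emph{Step 2: $D_v=D_H+D_{v'}$ with $H\in\Cy[n+1]$ and $v'\in\V_{\leq N}$.} Call a word \emph{long} if one of its rotations contains $x^N$. By Step 1, the initial and final runs of a word of $\xi$ have total length $\leq2<N$, so no word of $\xi$ is long. With $a=v+\sigma(v)$ and $b=\sigma(v)$, formula \eqref{eq:xi} reads
$$
[x,a]+[y,b]=-\xi.
$$
Let $a_1$ be the part of $a$ formed by the words $t$ such that $xt$ is long. Let $b_1$ be the part of $b$ formed by the words $t$ such that $yt$ is long. The long words of this equation give $[x,a_1]+[y,b_1]=0$. By \S\ref{sec:31}, $D_{a_1-b_1}=D_H$ with $H\in\Cy[n+1]$. Finally, $v'=(a-a_1)-(b-b_1)$ lies in $\V_{\leq N}$.

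\emph{Step 3: one may take $H\in\Cy^{(2)}$ in Step 2.} Write $H=\sum H_j$ with $H_j\in\Cy^{(j)}[n+1]$. Recall that $D_{H_1}=0$. Let $j\geq3$. By Proposition \ref{prop:pbw}, $D_{H_j}(p)$ is the component of $D_v(p)-D_{v'}(p)$ in $\W^{(j-1)}$. The formula $D_{v'}(y_m)=[v',x^{m-1}]y$ gives $D_{v'}(p)\in\W_{\leq2N-1}$. So $D_{H_j}(p)$ has level $\leq2N-1$. By Lemma \ref{lem:runs}, all the runs of $H_j$ have length $<N$. Hence $v_{H_j}\in\V_{\leq N}$, and it can be absorbed into $v'$.

\emph{Step 4: $\eta=0$.} Now $D_H$ preserves $\p$, so $D_{v'}(p)\in\p+\W_{\leq N}$. Proposition \ref{prop:short} and $D_H(x)\in[\V,z]$ give $[v,x]\in[\V,z]+y\W$. The map $\sigma$ takes $[\V,z]$ to $[\V,x]$ and preserves $y\W=Ky+y\V y$. Therefore $\xi\in[\V,x]+y\W$. It follows that for every word $t$ which begins and ends with $y$, and every $k\geq1$,
$$
\sum_{i+j=k}(\xi|x^itx^j)=0.
$$
For $k=2$, together with Step 1, this shows that no word of $\xi$ both begins and ends with $x$. So $(\xi|xt)=(\xi|tx)=0$ whenever $t$ begins or ends with $x$. For the other words $t$, the case $k=1$ gives $(\xi|xt)+(\xi|tx)=0$. Thus $\xi$ satisfies condition (b) of Lemma \ref{lem:vanish}. So does $[y^n,x]$, hence so does $\eta$, and $\eta=0$.
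\end{proof}

\subsection{The defect raises the level}\label{sec:45}

\begin{thm}\label{thm:level}
Let $\psi$ be a homogeneous Lie polynomial, and let $w\in\W$ be homogeneous of level $N\geq2$. If $\delta_{\theta(\psi)}(w)\in\W_{\leq N}^{\otimes2}$, then $\delta_{\theta(\psi)}=0$.
\end{thm}

\begin{proof}
Let $n$ be the degree of $\psi$ and $v=\theta(\psi)$. If $n=1$, then $D_v$ is a multiple of $\ad y$, which preserves $\p$. Let $n\geq2$. Lemma \ref{lem:reduce} gives a homogeneous $p\in\p$ of level $N$ with $D_v(p)\in\p+\W_{\leq N}$. By Proposition \ref{prop:special} and Lemma \ref{lem:special}, $D_v=\sum_{j\geq2}D_{H_j}$ with $H_j\in\Cy^{(j)}[n+1]$.

For $j\geq3$, $D_{H_j}(p)$ is the component of $D_v(p)$ in $\W^{(j-1)}$, so it has level $\leq N$. By Lemma \ref{lem:runs}, $H_j$ is a multiple of $|y^{n+1}|$. Since $x^n$ occurs neither in $v$ nor in $v_{H_2}$, we get $v=v_{H_2}+\lambda y^n$ with $\lambda\in K$.

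Consider the linear form $a\mapsto(a|y^n)-(a|x^{n-1}y)/n$. It vanishes on $v$ by the definition of $\theta$. It vanishes on $v_{H_2}$ by Lemma \ref{lem:prim}(c), because $\pi(v_{H_2})\in\p$. Hence $\lambda=0$, and $D_v=D_{H_2}$ preserves $\p$.
\end{proof}

\begin{cor}\label{cor:twist}
Let $\psi$ be a homogeneous Lie polynomial, let $F\in K[y]^{\otimes2}$ have no constant term, and let $w\in\W\smallsetminus K[y]$ be homogeneous. If $\delta_{\theta(\psi)}(w)=[F,\Delta(w)]$, then $\delta_{\theta(\psi)}=0$ and $F=0$.
\end{cor}

\begin{proof}
Theorem \ref{thm:level} gives $\delta_{\theta(\psi)}=0$, so $[F,\Delta(w)]=0$. Suppose $F\neq0$ and write $F=\sum f_j(y)\otimes y^j$. Since $\Delta(w)$ is symmetric, we may assume that some $f_j$ is nonconstant. Take the least such $j$. Apply the morphism $x\mapsto0$, $y\mapsto t$ to the second tensor factor. The coefficient of $t^j$ gives $[f_j(y),w]=0$. This contradicts Lemma \ref{lem:lead}(a) for $\xi=[f_j(y),x]$.
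\end{proof}

\section{Proof of the results on bitorsors}\label{sec:5}

We recall the bitorsors in \S\ref{sec:51}. The de Rham group is treated in \S\ref{sec:52}, and Theorem \ref{thm:intro} and its consequences are derived in \S\ref{sec:53}.

\subsection{Review of known results}\label{sec:51}

Let $\kk$ be a commutative $K$-algebra and $\hat\V_\kk=\kk\langle\langle x,y\rangle\rangle$. We write $\hat\W_\kk=\hat\W^\DR_\kk=\kk\oplus\hat\V_\kk y$ and $\Delta=\hat\Delta^{\W,\DR}$. Tensor products are completed. The algebra $\hat\W^\B_\kk$ is $\kk\oplus(\kk F_2)^\wedge(X_1-1)$, where $F_2$ is free on $X_0,X_1$. For $\hat\Delta^{\W,\B}$, the element $X_1$ is group-like and $X_0(1-X_1)$ is primitive (\cite{EF1}).

The group $\mathsf G^\DR(\kk)$ and the set $\mathsf G^{\DR,\B}(\kk)$ both consist of the pairs $(\mu,\Phi)$, where $\mu\in\kk^\times$ and $\Phi\in\hat\V_\kk$ is the exponential of a Lie series. The product and the left action are given by
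$$
(\mu,\Phi)\circledast(\mu',\Phi')=(\mu\mu',\Phi'(\mu\Phi x\Phi^{-1},\mu y)\,\Phi).
$$
Set $\tilde\Phi=\exp\big(\sum_{n\geq1}(\Phi|x^{n-1}y)y^n/n\big)\Phi$. The automorphism $\alpha_{(\mu,\Phi)}$ of $\hat\W_\kk$ and the isomorphism $\comp_{(\mu,\Phi)}:\hat\W^\B_\kk\to\hat\W_\kk$ are the restrictions of
$$
x\mapsto\mu\tilde\Phi x\tilde\Phi^{-1},\quad y\mapsto\mu y\qquad\text{and}\qquad X_0\mapsto\tilde\Phi e^{\mu x}\tilde\Phi^{-1},\quad X_1\mapsto e^{\mu y}.
$$
These are the $\Gamma$-twisted maps of \cite{EF2}. We use the following facts.

\begin{enumerate}
\item The maps $\alpha$ and $\comp$, together with an action $\alpha^\B$ of the Betti group $\mathsf G^\B(\kk)$ on $\hat\W^\B_\kk$, form a morphism of bitorsors. Thus $\alpha$ is a group morphism and $\comp_{g\circledast c\circledast h}=\alpha_g\circ\comp_c\circ\alpha^\B_h$ (\cite{EF2}, \cite[\S3.9]{EF3}).
\item The sets $\Stab(\hat\Delta^{\W,\omega})(\kk)$, for $\omega=\DR$, $\DR/\B$, $\B$, consist of the elements for which $\alpha$, $\comp$, $\alpha^\B$ respectively intertwine the coproducts. They form a subbitorsor, which is nonempty for $\kk=\mathbb Q$. The first of them contains the pairs $(\mu,1)$ (\cite[Theorem 3.1, Lemmas 2.18 and 2.22]{EF2}, \cite{EF3}).
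\item If $\psi$ is a homogeneous Lie polynomial of degree $n$ over $\kk$ with $\delta_{\theta(\psi)}=0$, then $\Stab(\hat\Delta^{\W,\DR})(\kk)$ contains $(1,\exp_\circledast\psi)$, where $\exp_\circledast\psi=1+\psi+(\text{degree}>n)$ (\cite[Lemma 3.14]{EF2}).
\item For the three values of $\omega$, $\Stab(\hat\Delta^{\M,\omega})(\kk)=\Stab(\hat\Delta^{\W,\omega})(\kk)$ (\cite[Theorem 6.7]{EF4}).
\end{enumerate}

\subsection{The de Rham group}\label{sec:52}

\begin{prop}\label{prop:dr}
Let $w\in\hat\W_K\smallsetminus K[[y]]$. If $g\in\mathsf G^\DR(\kk)$ and $F\in\kk[[y\otimes1,1\otimes y]]^\times$ satisfy
\begin{equation}\label{eq:adm}
\alpha_g^{\otimes2}(\Delta(w))=F\,\Delta(\alpha_g(w))\,F^{-1},
\end{equation}
then $g\in\Stab(\hat\Delta^{\W,\DR})(\kk)$ and $F\in\kk^\times$.
\end{prop}

\begin{proof}
Equation \eqref{eq:adm} is linear in $w$ and always holds on $K[[y]]$. Subtracting a polynomial in $y$, we may assume that the lowest nonzero component $w[d]$ of $w$ is not in $K[y]$.

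If $(g,F)$ is a solution and $h\in\Stab(\hat\Delta^{\W,\DR})(\kk)$, then $(h\circledast g,\alpha_h^{\otimes2}(F))$ is a solution. So we may assume $g=(1,\Phi)$. We may also assume that $F$ has constant term $1$.

Suppose that $\Phi-1$ and $F-1$ have no terms of degree $<n$, as is the case for $n=1$. Then $\psi=\Phi[n]$ is a Lie polynomial, and $\alpha_g-\id-D_{\theta(\psi)}$ raises degrees by more than $n$. The component of degree $d+n$ of \eqref{eq:adm} is
$$
\delta_{\theta(\psi)}(w[d])=\big[F[n],\Delta(w[d])\big].
$$
Expand $\psi$ and $F[n]$ in a $K$-basis of $\kk$. Since $w[d]$ has coefficients in $K$, Corollary \ref{cor:twist} applies to each coordinate. It gives $\delta_{\theta(\psi)}=0$ and $F[n]=0$. By (3), we may replace $g$ by $(1,\exp_\circledast(-\psi))\circledast g$. This leaves $F$ unchanged and replaces $n$ by $n+1$.

By induction, $F=1$. Moreover, for each $n$ the initial $g$ can be written $h_n\circledast g_n$, where $\alpha_{h_n}$ preserves $\Delta$ and $\alpha_{g_n}-\id$ raises degrees by at least $n$. So $\alpha_g^{\otimes2}\circ\Delta-\Delta\circ\alpha_g$ raises degrees by at least $n$ for every $n$, and is zero.
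\end{proof}

\subsection{The bitorsor and the double shuffle schemes}\label{sec:53}

\begin{thm}\label{thm:main}
Let $w\in\hat\W^\B_K\smallsetminus K[[X_1-1]]$ and $w'\in\hat\W_K\smallsetminus K[[y]]$.

(a) An element $g\in\mathsf G^\DR(\kk)$ lies in $\Stab(\hat\Delta^{\M,\DR})(\kk)$ if and only if $\alpha_g^{\otimes2}(\Delta(w'))=\Delta(\alpha_g(w'))$.

(b) An element $c\in\mathsf G^{\DR,\B}(\kk)$ lies in $\Stab(\hat\Delta^{\M,\DR/\B})(\kk)$ if and only if \eqref{eq:intro} holds for some $F\in\kk[[y\otimes1,1\otimes y]]^\times$. Such an $F$ is necessarily constant.

(c) An element $h\in\mathsf G^\B(\kk)$ lies in $\Stab(\hat\Delta^{\M,\B})(\kk)$ if and only if $(\alpha^\B_h)^{\otimes2}(\hat\Delta^{\W,\B}(w))=\hat\Delta^{\W,\B}(\alpha^\B_h(w))$.
\end{thm}

\begin{proof}
By (4) we may replace $\M$ by $\W$, and the conditions are then necessary by (2). Part (a) follows from Proposition \ref{prop:dr}.

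(b) Choose $c_0\in\Stab(\hat\Delta^{\W,\DR/\B})(\mathbb Q)$ and write $c=g\circledast c_0$. The isomorphism $\comp_{c_0}$ is defined over $\mathbb Q$, intertwines the coproducts, and maps $K[[X_1-1]]$ onto $K[[y]]$. So \eqref{eq:intro} is equation \eqref{eq:adm} for the element $\comp_{c_0}(w)\in\hat\W_K\smallsetminus K[[y]]$. By Proposition \ref{prop:dr}, $F$ is constant and $g$ lies in the stabilizer group. Hence $c$ lies in the stabilizer torsor.

(c) By (1), $c_0\circledast h$ satisfies \eqref{eq:intro} with $F=1$. By (b), $\comp_{c_0}\circ\alpha^\B_h$ intertwines the coproducts, so $\alpha^\B_h$ preserves $\hat\Delta^{\W,\B}$.
\end{proof}

\begin{cor}\label{cor:dmr}
Let $\kk$ be a commutative $\mathbb Q$-algebra, and let $\Phi\in\hat\V_\kk$ be the exponential of a Lie series without linear terms.

(a) $\Phi\in\mathsf{DMR}_0(\kk)$ if and only if $(\tilde\Phi e_0\tilde\Phi^{-1}+e_1/2)\,e_1$ is primitive for $\Delta$.

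(b) For $\mu\in\kk^\times$, $\Phi\in\mathsf{DMR}_\mu(\kk)$ if and only if $(\Phi|e_0e_1)=\mu^2/24$ and $\tilde\Phi e^{\mu e_0}\tilde\Phi^{-1}(1-e^{\mu e_1})$ is primitive for $\Delta$.
\end{cor}

\begin{proof}
By \cite{EF0,EF2}, such a $\Phi$ lies in $\mathsf{DMR}_0(\kk)$ if and only if $(1,\Phi)\in\Stab(\hat\Delta^{\M,\DR})(\kk)$. It lies in $\mathsf{DMR}_\mu(\kk)$ if and only if $(\Phi|e_0e_1)=\mu^2/24$ and $(\mu,\Phi)\in\Stab(\hat\Delta^{\M,\DR/\B})(\kk)$. Apply Theorem \ref{thm:main} to the primitive elements $w'=-\ell_2=(x+y/2)y$ and $w=X_0(1-X_1)$.
\end{proof}

\begin{rem}
(a) It is essential that $x$ be sent to a conjugate of a multiple of itself. Consider the derivation $D=D^{[y,[y,x]]}$ of the free Lie algebra. It takes $\ell_2$ to the primitive element $[y,[y,\ell_2]]$, so $\delta_D$ vanishes on $\W_{\leq2}$. However, the image of $D(\ell_3)$ in the abelianization of $\W$ is $2y_1y_2^2-2y_1^2y_3$. This is not a multiple of the image of $\ell_5$, so $D(\ell_3)\notin\p$ and $\delta_D\neq0$.

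(b) Theorem \ref{thm:V0} allows any $v\in\V_0$ but only primitive test elements. Theorem \ref{thm:level} allows any homogeneous test element outside $K[y]$ but requires $v=\theta(\psi)$. We do not know whether $\mathrm{Ker}(\delta_v)$ equals $K[y]$ or $\W$ for every $v\in\V_0$.
\end{rem}

\end{document}
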